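\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\bq}{{\boldsymbol q}}
\newcommand{\cc}{\mathbb C}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Cdet}{Cdet}
\DeclareMathOperator{\Mdet}{Mdet}
\DeclareMathOperator{\Vdet}{Vdet}

\title{Quantum determinants by Laplace expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pak and Soskin proved that the determinant of a multiparameter
right-quantum matrix has an algebraic branching program of polynomial size.
We give a short self-contained proof of their theorem.  Each vertex of the
program computes a sum of quantum minors, and the edges record one Laplace
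expansion.  The argument is Bird's proof of his division-free determinant
algorithm, carried out in Manin's quantum exterior algebra.  It also yields
the equality of the Cayley, Moore and Valiant determinants.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\subsection{Foreword}
Determinants become hard to compute once the matrix entries stop commuting.
Over the free algebra, Nisan \cite{Nis91} showed that every \emph{algebraic
branching program} (ABP) for the determinant has exponential size.  Arvind and
Srinivasan \cite{AS18} showed that small arithmetic circuits for it would give
small circuits for the permanent.

Recently, Pak and Soskin \cite{PS26} found that Manin's \emph{right-quantum
matrices} escape this hardness.  Their proof is combinatorial and has several
stages.  The purpose of this note is to replace it with one short calculation.

\subsection{The result}
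Fix an array $\bq=(q_{ij})_{1\le i<j\le n}$ of nonzero complex numbers.
The $\bq$-right-quantum ($\bq$-RQ) matrices and their $\bq$-Cayley determinant
are defined in~\S\ref{ss:def-matrices}.  The following is
\cite[Thm.~1.1]{PS26}, with an explicit bound.

\begin{thm}[Main theorem]\label{t:main}
For every $n$ and every $\bq$, the $\bq$-Cayley determinant of $n\times n$
$\bq$-RQ matrices is computed by an ABP of size at most $n^3+1$.  This includes
the Cayley determinant of right-quantum matrices $($all $q_{ij}=1)$, and the
Cayley permanent of antisymmetric right-quantum matrices $($all $q_{ij}=-1)$.
\end{thm}

The program starts from $F_1(i,j)=a_{ij}$, iterates
\begin{equation}\label{eq:rec}
F_{d+1}(i,j)\;=\;\sum_{k>j}\Bigl(a_{ij}\,F_d(k,k)\;-\;q_{jk}^{-1}\,a_{ik}\,F_d(k,j)\Bigr),
\end{equation}
and returns $F_n(1,1)$.  To prove it correct, we identify $F_d(i,j)$ with a sum
of $d\times d$ minors, for which \eqref{eq:rec} is the Laplace expansion along
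the first column.  All parameters $\bq$ are treated at once, and no earlier
result is assumed.

\section{Background}\label{s:back}

\subsection{The original proof}
The argument in \cite{PS26} passes through two auxiliary determinants.
A rearrangement of words, adapted from Konvalinka and Pak \cite{KP07}, converts
the Cayley determinant into Moore's sum over cycle decompositions.  This sum is
then compared with Valiant's sum over sequences of closed walks \cite{Val92}.
The extra terms are divided into three types and cancelled by a double
induction, which rests on the vanishing of determinants with equal columns.
Finally, a factorization lemma for the $\bq$-weights makes the dynamic program
of Mahajan and Vinay \cite{MV97} applicable.

The recurrence \eqref{eq:rec} describes essentially the same program as in
\cite{PS26}.  What is new here is the proof that it works.

\subsection{Algorithmic aspects}
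For commuting entries and all $q_{ij}=1$, recurrence \eqref{eq:rec} is Bird's
algorithm \cite{Bird11}, up to signs and transposition.  Bird proved it correct
by writing the iterates as sums of bordered principal minors and applying the
Laplace expansion.  We take both the invariant and the plan of the proof from
him.  Our contribution is to observe that this plan survives for $\bq$-RQ
matrices, at the cost of the single factor $q_{jk}^{-1}$.  Another
linear-algebraic construction of an ABP for the commutative determinant is due
to Ikenmeyer \cite{Ike25}.

\subsection{Quantum matrices}
The description of quantum matrices and their minors by an exterior algebra,
including Lemma~\ref{l:Manin} below, is due to Manin \cite{Man88,Man89}.  It is
the standard way to prove Laplace expansions in this setting, see
\cite{CFR09,CFRS14} and \cite[\S2]{JLZ24}.  The nearest known relatives of
\eqref{eq:rec} are the quantum Cayley--Hamilton and Newton identities, see
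\cite{CFR09,CFRS14,IO13,JLZ24}.  They suggest another route to
Theorem~\ref{t:main}, in the manner of Faddeev and LeVerrier, with divisions by
$1,\ldots,n$.  We do not use them.

\section{Definitions and the setup}\label{s:def}

\subsection{Quantum matrices}\label{ss:def-matrices}
Let $[n]=\{1,\ldots,n\}$, and let $A=(a_{ki})$ be an $n\times n$ matrix over an
associative unital $\cc$-algebra~$R$.  As in \cite{PS26}, the first index
labels the column.  The matrix is \emph{$\bq$-RQ} if
\begin{equation}\label{eq:RQ}
\left\{\begin{aligned}
a_{kj}\,a_{ki}&=q_{ij}\,a_{ki}\,a_{kj} &&\text{for } i<j,\\
a_{kj}\,a_{\ell i}-q_{ij}\,a_{ki}\,a_{\ell j}
 &=q_{k\ell}\,q_{ij}\,a_{\ell i}\,a_{kj}-q_{k\ell}\,a_{\ell j}\,a_{ki}
 &&\text{for } i<j,\ k<\ell.
\end{aligned}\right.
\end{equation}
Its \emph{$\bq$-Cayley determinant} is
\begin{equation}\label{eq:Cdet}
\Cdet_\bq(A)\;=\;\sum_{\sigma\in S_n}\
\Biggl(\,\prod_{s<t,\ \sigma_s>\sigma_t}\bigl(-q_{\sigma_t\sigma_s}^{-1}\bigr)\Biggr)\,
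a_{1\sigma_1}\cdots a_{n\sigma_n}\,.
\end{equation}
For all $q_{ij}=1$ this is the Cayley determinant, and for all $q_{ij}=-1$ it
is the Cayley permanent.

\subsection{Branching programs}
An \emph{ABP} is a directed graph with vertices on levels $0,\ldots,n$, with the
source alone on level~$0$ and the sink alone on level~$n$.  Each edge goes from
one level to the next, and is labelled by a linear form in the $a_{ki}$.  The
ABP computes the sum, over all paths from the source to the sink, of the product
of the labels taken in the order of the path.  Its \emph{size} is the number of
vertices.

\subsection{Exterior algebra and minors}
Adjoin to $R$ variables $x_1,\ldots,x_n$ which commute with $R$ and satisfy
\begin{equation}\label{eq:ext}
x_i^2=0,\qquad x_j\,x_i=-q_{ij}^{-1}\,x_i\,x_j\quad\text{for } i<j.
\end{equation}
For $S\subseteq[n]$, let $x_S$ be the product of the $x_s$, $s\in S$, in
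increasing order.  The $x_S$ form an $R$-basis of the resulting
algebra.\footnote{To see this, take the free $R$-module on symbols $x_S$.  Put
$x_Sx_T=0$ if $S$ and $T$ intersect, and otherwise
$x_Sx_T=\prod(-q_{ts}^{-1})\,x_{S\cup T}$, the product being over $s\in S$,
$t\in T$ with $s>t$.  This multiplication satisfies \eqref{eq:ext}.  It is
associative, since both bracketings of a triple product collect one such scalar
for each of the three pairs of sets.}
We write $[x_S]\,u$ for the coefficient of $x_S$ in~$u$.  Let
\[
y_k\;=\;a_{k1}\,x_1+\ldots+a_{kn}\,x_n\,,
\]
and let $y_S$ be the product of the $y_s$, $s\in S$, in increasing order.

Write $S>j$ if $S\subseteq\{j+1,\ldots,n\}$.  In this case $x_jx_S$ is a basis
element.  Define the \emph{principal minors} and the \emph{bordered minors} by
\[
D(S)\;=\;[x_S]\;y_S\,,\qquad\quad M(i,j;S)\;=\;[x_jx_S]\;y_i\,y_S
\quad\text{for } i,j\in[n],\ S>j.
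\]
Sorting $x_{\sigma_1}\cdots x_{\sigma_n}$ by \eqref{eq:ext} produces exactly the
scalar in \eqref{eq:Cdet}, so $D([n])=\Cdet_\bq(A)$.  Finally, for $d\ge1$, we
\emph{define}
\begin{equation}\label{eq:F}
F_d(i,j)\;=\;\sum_{S>j,\ |S|=d-1}M(i,j;S).
\end{equation}
The sums for $F_1(i,j)$ and $F_n(1,1)$ have one term each, and give
\begin{equation}\label{eq:ends}
F_1(i,j)=a_{ij}\,,\qquad F_n(1,1)=\Cdet_\bq(A).
\end{equation}

\section{Proof outline}\label{s:outline}

\subsection{Two lemmas}
From now on, $A$ is a $\bq$-RQ matrix.  The relations \eqref{eq:RQ} are used
only to prove the first lemma.

\begin{lemma}[Manin]\label{l:Manin}
The elements $y_1,\ldots,y_n$ satisfy the same relations \eqref{eq:ext} as
$x_1,\ldots,x_n$.
\end{lemma}

\begin{lemma}[Recurrence]\label{l:rec}
The sums \eqref{eq:F} satisfy \eqref{eq:rec} for all $d\ge1$ and $i,j\in[n]$.
\end{lemma}

Both lemmas are proved in Section~\ref{s:proofs}.

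\subsection{Proof of Main Theorem~\ref{t:main}}
Take the source $(n,1,1)$, a sink, and a vertex $(d,i,j)$ on level $n-d$ for all
$1\le d<n$ and $i,j\in[n]$.  Join each $(1,i,j)$ to the sink by an edge labelled
$a_{ij}$.  For each vertex $(d+1,i,j)$ with $d\ge 1$ and each $k>j$, draw two
edges:
\[
(d+1,i,j)\xrightarrow{\ \ a_{ij}\ \ }(d,k,k),\qquad\quad
(d+1,i,j)\xrightarrow{\ -q_{jk}^{-1}a_{ik}\ }(d,k,j).
\]
By \eqref{eq:ends}, Lemma~\ref{l:rec} and induction on~$d$, the paths from
$(d,i,j)$ to the sink sum to $F_d(i,j)$.  Hence the program computes
$F_n(1,1)=\Cdet_\bq(A)$.  Vertices lying on no path from the source to the sink
can be discarded, and the size is at most $(n-1)n^2+2\le n^3+1$. \qed

\section{Proof of the two lemmas}\label{s:proofs}

\subsection{Proof of Lemma~\ref{l:Manin}}
By \eqref{eq:ext}, for all $k$ and $\ell$ we have
\[
y_k\,y_\ell\;=\;\sum_{i<j}\bigl(a_{ki}\,a_{\ell j}-q_{ij}^{-1}\,a_{kj}\,a_{\ell i}\bigr)\,x_i\,x_j\,.
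\]
For $k=\ell$, every coefficient vanishes by the first relation in
\eqref{eq:RQ}, so $y_k^2=0$.  For $k<\ell$, the second relation multiplied by
$-q_{ij}^{-1}$ reads
\[
a_{ki}\,a_{\ell j}-q_{ij}^{-1}\,a_{kj}\,a_{\ell i}
\;=\;-q_{k\ell}\,\bigl(a_{\ell i}\,a_{kj}-q_{ij}^{-1}\,a_{\ell j}\,a_{ki}\bigr),
\]
so $y_k\,y_\ell=-q_{k\ell}\,y_\ell\,y_k$. \qed

\subsection{Proof of Lemma~\ref{l:rec}}
We first prove the Laplace expansion: for all $S>j$,
\begin{equation}\label{eq:Laplace}
M(i,j;S)\;=\;a_{ij}\,D(S)\;-\;\sum_{k\in S}q_{jk}^{-1}\,a_{ik}\,M(k,j;S\sm\{k\}).
\end{equation}
Since $y_i\,y_S=\sum_k a_{ik}\,x_k\,y_S$, we need the coefficient of $x_jx_S$ in
$x_k\,y_S$.  It is $D(S)$ for $k=j$, and it is zero for $k\notin S\cup\{j\}$.
Now let $k\in S$ and $T=S\sm\{k\}$.  Sorting the factors gives
\[
x_k\,x_T=c\,x_S\qquad\text{and}\qquad y_k\,y_T=c\,y_S\,,
\]
with the \emph{same} scalar~$c$, by Lemma~\ref{l:Manin}.  The only basis element
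which contributes to $x_jx_S$ after multiplication by $x_k$ is $x_jx_T$, and
$x_k\,x_jx_T=-q_{jk}^{-1}\,c\,x_jx_S$ because $j<k$.  Therefore,
\[
[x_jx_S]\;x_k\,y_S\;=\;-q_{jk}^{-1}\,c\;[x_jx_T]\;y_S
\;=\;-q_{jk}^{-1}\;[x_jx_T]\;y_k\,y_T\;=\;-q_{jk}^{-1}\,M(k,j;T),
\]
which proves \eqref{eq:Laplace}.

Now sum \eqref{eq:Laplace} over all $S>j$ with $|S|=d$.  The left side gives
$F_{d+1}(i,j)$.  In the first term on the right, we have
$D(S)=M(k,k;S\sm\{k\})$ for $k=\min S$.  Grouping the sets $S$ by their minimum
gives $a_{ij}\sum_{k>j}F_d(k,k)$.  The remaining terms give
\[
-\sum_{k>j}\;q_{jk}^{-1}\,a_{ik}\sum_{T>j,\ |T|=d-1,\ k\notin T}M(k,j;T).
\]
The condition $k\notin T$ can be dropped, since $y_k\,y_T=0$ for $k\in T$ by
Lemma~\ref{l:Manin}.  The inner sum is thus $F_d(k,j)$, and we obtain
\eqref{eq:rec}. \qed

\medskip

This completes the proof of Theorem~\ref{t:main}.

\begin{ex}
Let $n=3$.  Recurrence \eqref{eq:rec} gives
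\[
F_2(2,1)\;=\;\bigl(a_{21}\,a_{22}-q_{12}^{-1}\,a_{22}\,a_{21}\bigr)
\;+\;\bigl(a_{21}\,a_{33}-q_{13}^{-1}\,a_{23}\,a_{31}\bigr).
\]
The two brackets are $M(2,1;\{2\})$ and $M(2,1;\{3\})$.  The first is a term
added by dropping the condition $k\notin T$.  It is nonzero in the free algebra,
but vanishes by \eqref{eq:RQ}.
\end{ex}

\section{Moore and Valiant determinants}\label{s:MV}

This section is not needed for the main theorem.  We show that the determinantal
equality \cite[Thm.~4.1]{PS26}, on which the original proof rests, follows from
the same two formulas.

A \emph{clow} is a sequence $C=(c_1,\ldots,c_m)$ in $[n]$ with
$c_2,\ldots,c_m>c_1$.  It has \emph{head} $c_1$, \emph{length} $m$ and
\emph{weight}
\[
w(C)\;=\;\Biggl(\,\prod_{t=2}^m\bigl(-q_{c_1c_t}^{-1}\bigr)\Biggr)\,
a_{c_1c_2}\,a_{c_2c_3}\cdots a_{c_mc_1}\,.
\]
A \emph{clow sequence} is a list of clows with strictly increasing heads, and
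its weight is the ordered product of their weights.  Let $\Vdet_\bq(A)$ be the
total weight of the clow sequences of total length~$n$.  Let $\Mdet_\bq(A)$ be
the total weight of those in which every element of $[n]$ occurs exactly
once.\footnote{In \cite{PS26}, the $\bq$-factor of a clow sequence is defined by
comparing the inversions in the word of first indices with those in the word of
second indices.  The latter word is obtained from the former by moving each head
to the end of its clow.  This adds the inversions $(c_t,c_1)$ and changes no
others, so our weights agree with the signed $\bq$-weights used there.}

\begin{cor}[Pak--Soskin]\label{c:equal}
For every $\bq$-RQ matrix, $\Cdet_\bq(A)=\Mdet_\bq(A)=\Vdet_\bq(A)$.
\end{cor}

\begin{proof}
Let $U\subseteq[n]$ be nonempty and $j=\min U$, so that
$D(U)=M(j,j;U\sm\{j\})$.  Apply \eqref{eq:Laplace} repeatedly, until no bordered
minors remain.  The result is
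\[
D(U)\;=\;\sum_C w(C)\,D(U\sm C),
\]
summed over the clows $C$ with head $j$ whose entries are distinct elements
of~$U$.  Since $D(\varnothing)=1$, iterating this formula from $U=[n]$ gives the
first equality.

Next, unroll \eqref{eq:rec}.  Read $i$ as the current element and $j$ as the
current head.  The second term of \eqref{eq:rec} extends the current clow
by~$k$.  The first term closes it and opens a new clow with head~$k$, and
$F_1(i,j)=a_{ij}$ closes the last clow.  Thus $F_n(j,j)$ is the total weight of
the clow sequences of length $n$ with first head~$j$, and
$\Vdet_\bq(A)=\sum_jF_n(j,j)$.  For $j>1$, the sum \eqref{eq:F} defining
$F_n(j,j)$ is empty.  Hence $\Vdet_\bq(A)=F_n(1,1)=\Cdet_\bq(A)$.
\end{proof}

For all $q_{ij}=1$, an algebraic derivation of a cycle expansion of this kind
was also given by Han \cite{Han26}, who traces the formula to work of
Konvalinka.

\section{Final remarks and open problems}\label{s:finrem}

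\subsection{}
Pak and Soskin asked in \cite[\S10.2]{PS26} whether a proof in the style of
\cite{Ike25} could replace their combinatorial arguments.  The proof above is
such a linear-algebraic replacement, although its model is Bird's construction
rather than Ikenmeyer's.

\subsection{}
The only scalars we invert are the $q_{ij}$, so $\cc$ can be replaced by any
commutative ring in which they are units.  The program can also be trimmed.
Only vertices with $i\ge j$ are reachable from the source, and $F_d(i,j)=0$ for
$d>n-j+1$ by \eqref{eq:F}.  Deleting the other vertices leaves at most
$1+(1^2+\ldots+n^2)=n^3/3+O(n^2)$ of them.

\subsection{}
In the two-array version of Manin matrices \cite{JLZ24}, the $x_i$ and the $y_i$
satisfy \eqref{eq:ext} with different parameters.  The two scalars $c$ in the
proof of \eqref{eq:Laplace} then differ, by a factor which depends on the whole
set~$T$, and our argument does not apply.  For which pairs of arrays does the
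determinant still have an ABP of polynomial size?

\end{document}
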